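\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{A short proof of the characterization of Cartwright sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Blank--Ulanovskii description of Cartwright sets, and correct its statement for sets that are not uniformly discrete. The proof does not use Beurling's sampling theorem, and yields it as a by-product.
\end{abstract}

\section{Cartwright Sets and Sampling Sets}

\subsection{Cartwright Sets}

Throughout, $\sigma>0$ and $z=x+iy$. Let $E_\sigma$ consist of the entire functions of exponential type at most $\sigma$, that is, of those $f$ for which $f(z)=O(e^{c|z|})$ whenever $c>\sigma$. Let $E_{<\sigma}$ be the union of the classes $E_s$, $0<s<\sigma$.

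\begin{definition}
A set $\La\subset\R$ is a Cartwright set (CS) for a class of entire functions if each member of the class that is bounded on $\La$ is bounded on $\R$.
\end{definition}

The name comes from the following classical result.

\begin{theorem}[\cite{c}]
The set $\Z$ is a CS for $E_{<\pi}$.
\end{theorem}

A set $\Gamma\subset\R$ is uniformly discrete (u.d.) if the infimum $d(\Gamma)$ of the distances between its distinct points is positive. Its lower uniform density is
$$
D^-(\Gamma):=\lim_{r\to\infty}\inf_{a\in\R}\frac{\#(\Gamma\cap(a-r,a+r))}{2r}.
$$
For an arbitrary set $\La\subset\R$ put
$$
D_*(\La):=\sup\{D^-(\Gamma):\ \Gamma\subset\La,\ \Gamma\mbox{ is u.d.}\}.
$$
Thus $D_*(\La)=D^-(\La)$ when $\La$ itself is u.d.

Our subject is the theorem of Blank and Ulanovskii \cite{bu}, in the following form.

\begin{theorem}\label{main}
A set $\La\subset\R$ is a CS for $E_{<\sigma}$ if and only if $D_*(\La)\geq\sigma/\pi$.
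\end{theorem}

Theorem 2 of \cite{bu} asks instead for a single u.d.\ subset $\Gamma$ with $D^-(\Gamma)\geq\sigma/\pi$. By Theorem \ref{main}, this condition is sufficient, and it is necessary whenever the supremum defining $D_*(\La)$ is attained, in particular for u.d.\ sets. For general sets it is not necessary, as Remark 1 below shows. So the change of wording cannot be avoided.

Sufficient conditions were known much earlier. After work of Boas \cite{b}, Duffin and Schaeffer \cite{ds} extended Theorem 1 to all separated sequences $\{\lambda_n\}_{n\in\Z}$ with $\sup|\lambda_n-n|<\infty$.

Agmon \cite{a} and Levin \cite{l} obtained further generalizations. For a recent account, which covers several variables, see \cite{g}.

\subsection{Sampling Sets}

Write $\|f\|_S:=\sup_S|f|$ and $B_\sigma:=\{f\in E_\sigma:\|f\|_\R<\infty\}$. Bernstein's inequalities (see \cite{bb}, Chapters 6 and 11) state that
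\begin{equation}\label{ber}
|f(z)|\leq\|f\|_\R\, e^{\sigma|y|},\qquad \|f'\|_\R\leq\sigma\|f\|_\R,\qquad f\in B_\sigma.
\end{equation}
If $\|f\|_\R\leq K\|f\|_\La$ for some $K$ and all $f\in B_\sigma$, then $\La$ is a sampling set (SS) for $B_\sigma$. Beurling determined these sets:

\begin{theorem}[\cite{beu}]\label{beurling}
The SSs for $B_\sigma$ are the sets $\La\subset\R$ with $D_*(\La)>\sigma/\pi$.
\end{theorem}

The proof in \cite{bu} rests on Theorem \ref{beurling} and on Beurling's results about weak limits of sets. It also needs a separate argument for zero sets of functions in $B_\sigma$, based either on a theorem of Belov \cite{be}, which comes from de Branges' theory, or on the convergence of the logarithmic integral.

We use none of these. Our tools are the maximum principle, the formulas of Lagrange and Jensen, and (\ref{ber}) for trigonometric polynomials.

\section{Cartwright Sets for $E_\sigma$}

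We shall prove directly the finer result for the class $E_\sigma$, which is Corollary 1 of \cite{bu}.

\begin{theorem}\label{closed}
A set $\La\subset\R$ is a CS for $E_\sigma$ if and only if $D_*(\La)>\sigma/\pi$, that is, $D^-(\Gamma)>\sigma/\pi$ for some u.d.\ set $\Gamma\subset\La$.
\end{theorem}

Theorem \ref{main} follows. Indeed, $\La$ is a CS for $E_{<\sigma}$ exactly when it is a CS for every $E_s$, $0<s<\sigma$. By Theorem \ref{closed}, this says that $D_*(\La)>s/\pi$ for all such $s$, or $D_*(\La)\geq\sigma/\pi$.

\medskip\noindent{\bf Remark 1}. The progressions $P_k:=2^k\Z+2^{k-1}$, $k\geq1$, are disjoint subsets of $\Z$. Put
$$
\La:=\Z\cup\bigcup_{k\geq1}(P_k+2^{-k}).
$$
Keeping only the terms with $k\leq n$, we get a periodic u.d.\ subset of density $2-2^{-n}$. Hence $\La$ is a CS for $E_{<2\pi}$. Now let $\Gamma\subset\La$ be u.d., and take $k$ with $2^{-k}<d(\Gamma)$. An interval $[j,j+1)$, $j\in\Z$, contains at most two points of $\Gamma$, and at most one if $j\in P_k$. Therefore $D^-(\Gamma)\leq2-2^{-k}$, and no u.d.\ subset of $\La$ has lower density at least $2$.

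\section{Auxiliary Results}

\noindent{\bf 1}. The first lemma is a sampling inequality in a disc of fixed radius. Jensen's formula is the customary way to compare density with type. We apply it after subtracting an interpolation polynomial, which makes a passage to weak limits unnecessary.

\begin{lemma}\label{local}
Let $\Gamma$ be u.d.\ and $0<\tau<\pi D^-(\Gamma)$. There are $R,A>0$ with the following property. If $a\in\R$, and $h$ is analytic and satisfies $|h(z)|\leq Me^{\tau|y|}$ in the closed disc $|z-a|\leq R$, then
$$
|h(a)|\leq\frac M2+A\mu,\qquad\mbox{where }\ \mu:=\max_{\gamma\in\Gamma,\,|\gamma-a|<R}|h(\gamma)|.
$$
\end{lemma}

\noindent{\bf Proof}. Fix $\rho$ with $\tau/\pi<\rho<D^-(\Gamma)$. There is $t_0>0$, independent of $a$, such that
$$
n(t):=\#(\Gamma\cap(a-t,a+t))\geq2\rho t,\qquad t\geq t_0.
$$
Choose $R>t_0$ with $2\rho(R-t_0)-2\tau R/\pi\geq\log2$.

Let $p$ be the Lagrange polynomial interpolating $h$ on $\Gamma\cap(a-R,a+R)$. There are at most $1+2R/d(\Gamma)$ nodes, at mutual distances at least $d(\Gamma)$. So Lagrange's formula gives $|p|\leq B\mu$ in the disc, where $B$ depends only on $R$ and $d(\Gamma)$.

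The function $h-p$ vanishes at the nodes, and its modulus is at most $(M+B\mu)e^{\tau|y|}$. The mean value of $|y|$ on the boundary circle is $2R/\pi$. Hence Jensen's formula gives
$$
|h(a)-p(a)|\leq(M+B\mu)\exp\left(\frac{2\tau R}{\pi}-\int_{t_0}^R\frac{n(t)}{t}\,dt\right)\leq\frac{M+B\mu}{2}
$$
(the estimate is trivial if $h(a)=p(a)$). The lemma follows with $A=3B/2$. \hfill$\Box$

\medskip\noindent{\bf 2}. The second lemma produces functions with a high peak which stay bounded on $\La$. It is close to the logarithmic lower bound for sampling constants near the critical density, which Olevskii and Ulanovskii \cite{ou,ou2} derive from sharp estimates for polynomials. We too pass to a periodic problem, after thinning out $\La$ as in \cite{beu}. We then use the familiar product $F((1-t)z)\sin(tz)/(tz)$, which creates decay without raising the type. The main point of our proof is to add up these products over dyadic values of $t$.

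\begin{lemma}\label{peak}
Let $D_*(\La)\leq1$, $m\in\N$ and $r:=2^{m+1}$. There are a point $a\in\R$ and an entire function $g$ such that
\begin{equation}\label{g}
g(a)=m,\qquad |g|\leq14\ \mbox{ on }\La,\qquad |g(z)|\leq\min\left\{m,\frac{r}{|z-a|}\right\}e^{\pi|y|}.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Let $\Gamma$ be a maximal subset of $\La$ whose points are at mutual distances at least $1/m$. Since $D^-(\Gamma)\leq1$, for large $L$ there is an open interval $I$ of length $L+2r+2$ that contains $N\leq(1+1/r)L$ points of $\Gamma$. Put
$$
T(z):=\prod_{\gamma\in\Gamma\cap I}\sin\frac{\pi(z-\gamma)}{L},
$$
with $T=1$ if $N=0$. This is a trigonometric polynomial of exponential type
$$
s:=\pi N/L\leq\pi(1+1/r)<4.
$$
On $\R$ the function $|T|$ has period $L$, so it attains its maximum at a point $a$ with $(a-r-1,a+r+1)\subset I$. Set $F(z):=T(a+z)/T(a)$. By (\ref{ber}),
$$
F(0)=1,\qquad |F(z)|\leq e^{s|y|},\qquad \|F'\|_\R\leq4.
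$$
By the maximality of $\Gamma$, each $\lambda\in\La$ is at distance less than $1/m$ from some $\gamma\in\Gamma$. If $|\lambda-a|\leq r$, then $\gamma\in I$ and $T(\gamma)=0$. Therefore
\begin{equation}\label{small}
|F(\lambda-a)|\leq4/m,\qquad\lambda\in\La,\ |\lambda-a|\leq r.
\end{equation}

Define $g$ by
$$
g(a+z):=\sum_{t\in\{2^{-1},\,2^{-2},\,\dots,\,2^{-m}\}}F((1-t)z)\,\frac{\sin tz}{tz}.
$$
Then $g(a)=m$. Each $t$ in the sum satisfies $1/r\leq t/2$, whence
$$
(1-t)s+t\leq\pi(1-t)(1+t/2)+t\leq\pi.
$$
Since $|\sin w|\leq\min\{|w|,1\}e^{|\Im w|}$, the term with index $t$ has modulus at most $\min\{1,1/|tz|\}e^{\pi|y|}$. As $\sum1/t<r$, this proves the last estimate in (\ref{g}).

For real $x$ we have $|F((1-t)x)|\leq|F(x)|+4t|x|$. We use this bound in the terms with $t|x|\leq1$, and the decay of the second factor in the others. Summing two geometric progressions, we get
$$
|g(a+x)|\leq m|F(x)|+\sum_{t|x|\leq1}4t|x|+\sum_{t|x|>1}\frac1{t|x|}\leq m|F(x)|+8+2.
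$$
By (\ref{small}), $|g(\lambda)|\leq14$ for $\lambda\in\La$ with $|\lambda-a|\leq r$. For $|\lambda-a|>r$ we already know that $|g(\lambda)|\leq1$. \hfill$\Box$

\section{Proof of Theorem \ref{closed}}

\subsection{Sufficiency}

Let $\Gamma\subset\La$ be u.d.\ with $D^-(\Gamma)>\sigma/\pi$. Fix $c$ and $\tau$ with $\sigma<c<\tau<\pi D^-(\Gamma)$, and take $R$ and $A$ from Lemma \ref{local}. Given $f\in E_\sigma$, choose $C>0$ such that $|f(z)|\leq Ce^{c|z|}$.

For $0<\varepsilon<2(\tau-c)/\pi$ consider, in the half-plane $x\geq0$,
$$
h(z):=f(z)e^{-\varepsilon z\log(1+z)},\qquad u(z):=|h(z)|e^{-\tau|y|}.
$$
Apart from the shift under the logarithm, this multiplier is the one used in \cite{bu}, where it is traced to Beurling \cite{beu}. We have
$$
\Re\,(z\log(1+z))=x\log|1+z|-y\arg(1+z)\geq x\log(1+x)-\pi|y|/2,
$$
and so
\begin{equation}\label{u}
u(z)\leq C\exp\bigl(cx-\varepsilon x\log(1+x)-(\tau-c-\pi\varepsilon/2)|y|\bigr).
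\end{equation}
Thus $u$ tends to zero at infinity, and attains its maximum $M$ at some point $a$ of the half-plane.

Suppose that $M>Ce^{cR}$. Then $\Re a>R$ by (\ref{u}). Moreover, $a$ is real. Otherwise the maximum principle, applied to $h(z)e^{i\tau z}$ in the upper quadrant or to $h(z)e^{-i\tau z}$ in the lower one, would give $u\equiv M$ in that quadrant, contrary to (\ref{u}). Lemma \ref{local} now gives $M\leq M/2+A|h(\gamma)|$ for some positive $\gamma\in\Gamma$.

We have shown that
\begin{equation}\label{key}
\sup_{x\geq0}\frac{|f(x)|}{(1+x)^{\varepsilon x}}\leq M\leq\max\left\{Ce^{cR},\ 2A\max_{\gamma\in\Gamma,\,\gamma>0}\frac{|f(\gamma)|}{(1+\gamma)^{\varepsilon\gamma}}\right\}.
\end{equation}
If $f$ is bounded on $\La$, the right-hand side is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$, we see that $f$ is bounded on $[0,\infty)$. The same argument applies to $f(-z)$ and $-\Gamma$, with the same constants. So $\La$ is a CS for $E_\sigma$.

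\subsection{Necessity}

Let $D_*(\La)\leq\sigma/\pi$. After a dilation we may take $\sigma=\pi$, so that Lemma \ref{peak} applies.

For $m>14$, the point $a$ in that lemma can be taken as far from the origin as we wish. Indeed, a u.d.\ set has finitely many points in $[-b,b]$, so adding this interval to $\La$ does not change $D_*(\La)$. The lemma for $\La\cup[-b,b]$ gives $|g|\leq14<g(a)$ on $[-b,b]$, whence $|a|>b$.

We can therefore choose, successively for $k=2,3,\dots$, functions $g_k$ and points $a_k$ satisfying (\ref{g}) with $m=4^k$, so that the discs
$$
\Delta_k:=\{z:|z-a_k|<2^{4^k+1}\}
$$
are disjoint and $|z|\geq4^k$ on $\Delta_k$. By (\ref{g}), we have $|g_k(z)|\leq e^{\pi|y|}$ outside $\Delta_k$ and $|g_k(z)|\leq|z|e^{\pi|y|}$ inside. Hence the series
$$
f(z):=\sum_{k\geq2}2^{-k}g_k(z)
$$
converges locally uniformly, and $|f(z)|\leq(1+|z|)e^{\pi|y|}$. (A series of this kind also appears in one of the cases treated in \cite{bu}.) Thus $f\in E_\pi$ and $|f|\leq7$ on $\La$, while
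$$
|f(a_k)|\geq2^{-k}4^k-\sum_{j\geq2,\,j\neq k}2^{-j}\geq2^k-1.
$$
So $\La$ is not a CS for $E_\pi$. This proves Theorem \ref{closed}, and with it Theorem \ref{main}. \hfill$\Box$

\section{Proof of Theorem \ref{beurling}}

Although it was not needed above, Beurling's theorem follows from the same two lemmas.

If $D_*(\La)>\sigma/\pi$, choose $\Gamma$ and $\tau$ as in Section 4.1. By (\ref{ber}), Lemma \ref{local} applies to any $f\in B_\sigma$ at every $a\in\R$, with $M=\|f\|_\R$. Taking the supremum over $a$, we get $\|f\|_\R\leq2A\|f\|_\La$.

If $D_*(\La)\leq\sigma/\pi$, take $\sigma=\pi$ again. For every $m$, Lemma \ref{peak} gives $g\in B_\pi$ with $\|g\|_\R=m$ and $|g|\leq14$ on $\La$. So $\La$ is not an SS. \hfill$\Box$

\medskip\noindent{\bf Remark 2}. The paper \cite{bu} also compares optimal sampling constants for $E_\sigma$ and $B_\sigma$, and considers entire functions of higher order. The characterization does not depend on those results, and we have not treated them.

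\end{document}
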